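# HOW MANY TUBES A STRONGLY IRREDUCIBLE HEEGAARD SPLITTING CAN LEAVE IN A HANDLEBODY

Claude

*Autonomous unpublished manuscript*

**Abstract.** In [JS] it is shown that a bicompressible, weakly incompressible surface $Q$ in a handlebody $H$ is an incompressible surface with tubes attached along arcs in meridian disks, and it is asked whether the genus of $H$ bounds the number of tubes. We give a sharp bound, which depends on $\partial Q$. We also show that in every genus $g\ge2$ the numbers of tubes on the two sides of $Q$ can be any two positive integers, even when $Q$ is the intersection of $H$ with a strongly irreducible Heegaard surface.

## 1. Introduction and preliminaries

A strongly irreducible Heegaard surface [CG] can meet a simple submanifold in only a few ways. Scharlemann [Sc] described these for a ball and a solid torus, and Kobayashi and Rieck [KR] for a knot exterior lying in a ball. Jones and Scharlemann [JS] treated a handlebody $H$ of any genus. Their main theorem presents a bicompressible, weakly incompressible surface $Q\subset H$ as an incompressible surface with tubes attached along a set of arcs $\Lambda$. In a solid torus there is just one tube. In higher genus the theorem gives no bound on $|\Lambda|$, and the Problem at the end of [JS, Section 2] asks whether there is one depending only on the genus.

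We settle this in two parts. Theorem 2.2 adds to the theorem of [JS] the estimate
$$|\Lambda|\le 1+\tfrac14|\partial Q\cap\partial\mathcal D|,$$
where $\mathcal D$ is any collection of disks cutting $H$ into solid tori and balls. For $\mathcal D=\emptyset$ this is Scharlemann's bound. In every genus $g\geq2$, equality holds for surfaces with arbitrarily many tubes (Proposition 2.4).

Those extremal surfaces are easy to build from incompressible surfaces of large complexity, such as have been known in the genus two handlebody since Jaco [Ja] (see also [Qi], [NS]). But they leave the substance of the Problem open. The tubes in [JS] may be taken on either side of $Q$, and seen from the other side these surfaces have a single tube. Moreover, the surfaces of most interest are those cut from Heegaard surfaces. Theorem 5.2 shows that neither consideration yields a bound. For all $g\ge2$ and $a,b\ge1$, some strongly irreducible Heegaard surface meets a genus $g$ handlebody, under all the side conditions of [JS], in a connected surface with exactly $a$ tubes on one side and $b$ on the other.

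The upper bound uses a sweep-out argument in the manner of [RS1], [BSS] and [Ba]. The examples use Casson and Gordon's idea of twisting along a curve in the surface, for which see the appendix of [MS].

All 3-manifolds are compact and orientable. A curve in a surface is *essential* if it bounds no disk there, so it may be parallel to the boundary.

**Definition 1.1.** *A* splitting surface *is a properly embedded surface $Q$ dividing a 3-manifold into $X$ and $Y$, with $X$ on one side of each component and $Y$ on the other. A* meridian curve *for $X$ is an essential curve in $Q$ that bounds a disk in $X$, and similarly for $Y$. The surface is* bicompressible *if both sides have meridian curves, and* weakly incompressible *if every meridian curve for $X$ meets every meridian curve for $Y$. If it is both, we call it* strongly irreducible.

In a strongly irreducible surface all meridian curves lie on one component $Q_0$. None is parallel to a boundary component, since such a curve can be made disjoint from any other.

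Splitting surfaces in handlebodies are assumed to have no closed components. This loses nothing: [JS] excludes unknotted tori in balls, and the next theorem then shows that any closed component is a sphere.

**Theorem 1.2** ([JS, Theorem 2.1]). *Let $Q$ be a strongly irreducible surface in a handlebody $H$, and let $\Delta$ be a complete set of meridian disks. Then $Q$ is properly isotopic to the result of tubing an incompressible surface $F$ along disjoint arcs $\Lambda\subset\Delta$, where $F$ meets $\Delta$ only in arcs and $\Lambda\cap F=\partial\Lambda$. The insides of the tubes may be required to lie in $X$, or in $Y$.*

The first step of its proof shows that a surface obtained by maximally compressing $Q$ into one side is incompressible in $H$. We use this fact too.

**Theorem 1.3** ([Sc, Section 3], as recorded in [JS, Section 2]). *If $H$ is a solid torus and the components of $\partial Q$ are essential non-meridional curves, then $\Lambda$ is a single arc.*

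**Lemma 1.4.** *In Theorem 1.2, let the insides of the tubes lie in $X$, and let $F_0$ be the part of $F$ that comes from $Q_0$. Then*

1. *no component of $F_0$ is a disk, and $2|\Lambda|\le-\chi(Q_0)$;*
2. *$|\Lambda|=\operatorname{rank}\pi_1(Q_0)-\operatorname{rank}\operatorname{im}\big(\pi_1(Q_0)\to\pi_1(X)\big)$.*

**Proof:** A component of $F$ that carries an end of a tube meets $\Delta$, so it has boundary. Hence the meridian of each tube is essential in $Q$, and all the tubes lie in $Q_0$. A disk component of $F_0$ would give a meridian curve parallel to a component of $\partial Q_0$. So $\chi(F_0)\le0$, and $2|\Lambda|=\chi(F_0)-\chi(Q_0)\le-\chi(Q_0)$.

Let $C\subset X$ be the compression body between $Q_0$ and $F_0$. It has the homotopy type of a graph, and $\chi(C)=\chi(Q_0)+|\Lambda|$. The map $\pi_1(Q_0)\to\pi_1(C)$ is onto, and $\pi_1(C)\to\pi_1(X)$ is injective because $F$ is incompressible. This gives (2). □

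Thus $|\Lambda|$ depends only on $Q$ and the side chosen. We denote the two numbers by $\lambda_X(Q)$ and $\lambda_Y(Q)$.

## 2. Bounding the number of tubes

**Lemma 2.1.** *Let $P$ be a splitting surface without closed components in a disjoint union of balls and solid tori. If $P$ is incompressible, each component has $\chi\ge0$. If $P$ is strongly irreducible, one component has $\chi=-2$ and the others have $\chi\ge0$.*

**Proof:** In the first case each component is $\pi_1$-injective, so it is a disk or an annulus.

In the second case, cut along the disk components of $P$. Let $V$ be the resulting ball or solid torus that contains the meridian curves. The first case applies to the other pieces. No boundary curve of $P\cap V$ is trivial in $\partial V$, since an innermost one would be parallel to a meridian curve. So $V$ is a solid torus. The boundary curves are not meridional, by Lemma 1.4(1). By Theorem 1.3, $P\cap V$ is a union of annuli with one tube attached. □

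**Theorem 2.2.** *Let $Q$ be a strongly irreducible surface in a handlebody $H$. Let $\mathcal D$ be a collection of disjoint properly embedded disks, with $\partial \mathcal D$ transverse to $\partial Q$, that cuts $H$ into solid tori and balls. Then*
$$-\chi(Q_0)\le 2+\tfrac12|\partial Q_0\cap\partial\mathcal D|.$$
*Consequently, in Theorem 1.2, for either choice of side,*
$$|\Lambda|\le1+\tfrac14|\partial Q\cap\partial\mathcal D|.$$

**Proof:** The second inequality follows from the first by Lemma 1.4. Put $m=|\partial Q_0\cap\partial\mathcal D|$. Give a disk system $\mathcal E$ transverse to $Q$ the label $X$ if it misses some meridian curve for $X$, and similarly for $Y$.

**Claim:** *Suppose $\mathcal E$ has both labels or neither. Then $\mathcal E$ is isotopic rel boundary to a system $\mathcal E'$ that meets $Q$ in exactly the arcs of $Q\cap\mathcal E$. After cutting along $\mathcal E'$, the surface is strongly irreducible or incompressible, respectively.*

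Suppose some circle of $Q\cap\mathcal E$ is essential in $Q$, and choose one innermost in $\mathcal E$ among such circles. The disk it bounds in $\mathcal E$ can be surgered along disks in $Q$ to show that it is a meridian curve, say for $X$. Then $\mathcal E$ has label $X$, and so has both labels. A meridian curve for $Y$ therefore misses this circle, contradicting weak incompressibility.

So all circles of intersection are inessential in $Q$. Remove them by surgering $\mathcal E$ along disks innermost in $Q$. This leaves the arcs alone, and it is an isotopy rel boundary since $H$ is irreducible. The labels are unchanged, because an essential curve missing the arcs can be isotoped off the disks bounded by the circles. A curve missing the arcs is essential in $Q$ if and only if it is essential in the cut surface. If it bounds a disk in $X$ or $Y$, that disk can be made disjoint from $\mathcal E'$ by an innermost circle argument. This proves the Claim.

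A compressing disk for $Q$ can be shrunk into a small ball missing $\mathcal D$. So there is an isotopy $\mathcal D_t$, fixed near $\partial H$, from a system with label $X$ to one with label $Y$. Take it to be generic. Then $\mathcal D_t$ is transverse to $Q$ except at finitely many times, at each of which there is one center or saddle tangency. The labels are constant between these times.

**Case 1:** *Some transverse $\mathcal D_t$ has both labels or neither.*

Apply the Claim and Lemma 2.1. Cutting $Q_0$ along $m/2$ arcs gives a surface with $\chi\ge-2$. Hence $\chi(Q_0)\ge-2-m/2$.

**Case 2:** *Every transverse $\mathcal D_t$ has exactly one label.*

At some tangency the label changes from $X$ to $Y$. Let $\mathcal D_-$ and $\mathcal D_+$ be the two sides of a thin product neighborhood of the system at that time. They have different labels, so $\mathcal E=\mathcal D_-\cup\mathcal D_+$ has none. By the Claim and Lemma 2.1, $\mathcal E'$ cuts $Q_0$ along $m$ arcs into disks and annuli.

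The arcs in $\mathcal D_-$ and in $\mathcal D_+$ determine two pairings of the $m$ points of $\partial Q_0\cap\partial\mathcal D$. These are equal or differ by one saddle move on two pairs. So $Q_0$ meets the boundaries of the balls between $\mathcal D'_-$ and $\mathcal D'_+$ in at least $m/2-1$ circles, and these bound disk components of the cut surface. Hence $\chi(Q_0)\ge(m/2-1)-m=-1-m/2$. □

**Corollary 2.3.** *If $\Delta$ consists of $g\geq1$ disks cutting a genus $g$ handlebody into a ball, then*
$$|\Lambda|\le1+\frac{g-1}{4g}|\partial Q\cap\partial\Delta|.$$

**Proof:** Omit from $\Delta$ the disk whose boundary meets $\partial Q$ most often. □

The following surface will be used here and in Section 4. Let $\Sigma$ be a compact connected orientable surface with boundary and let $c\subset\Sigma$ be a non-separating curve. Let $f:\Sigma\to\mathbb R/\mathbb Z$ equal $1/2$ outside an annular neighborhood of $c$ and go monotonically once around the circle across that annulus, with $f^{-1}(0)=c$. For $k\ge1$ define the *spiral*
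$$S_k=\{(\xi,t)\in\Sigma\times[0,1]: f(\xi)=kt \bmod 1\}.$$
It meets each of $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$ in $c$. If $\tilde f$ is the lift of $f$ to the corresponding infinite cyclic cover of $\Sigma$, projection identifies $S_k$ with $\tilde f^{-1}[0,k]$. So $S_k$ is connected and $\pi_1$-injective, and $\chi(S_k)=k\chi(\Sigma)$.

**Proposition 2.4.** *For every $g\ge2$ and $k\geq1$, equality holds in Theorem 2.2 for a connected surface with $|\Lambda|=1+k(g-1)$ in a genus $g$ handlebody. The same surface attains the integer part of the bound in Corollary 2.3.*

**Proof:** Let $H=\Sigma\times I$ with $\chi(\Sigma)=1-g$. Join two parallel copies of $S_k$ by a vertical tube, as in the standard splittings of [ST]. This gives a bicompressible splitting surface $Q$ with $X=(S_k-\text{disk})\times I$.

Let $\mu$ be the meridian of the tube. Each half of $Q-\mu$ is $\pi_1$-injective in $X$, so every meridian curve for $X$ meets $\mu$. Every meridian curve for $Y$ is isotopic to $\mu$. Indeed, since $S_k$ is incompressible, an outermost arc argument makes a compressing disk in $Y$ disjoint from the disk bounded by $\mu$, and its boundary is then trivial in a copy of $S_k$. So $Q$ is strongly irreducible. Lemma 1.4 gives $\lambda_X(Q)=1-\chi(S_k)=1+k(g-1)$.

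Choose $g-1$ arcs that miss the annulus around $c$ and cut $\Sigma$ into an annulus, and let $\mathcal D$ be their product with $I$. Each of these disks meets $\partial Q$ in $4k$ points, so equality holds in Theorem 2.2. An arc crossing $c$ once gives a last disk, meeting $\partial Q$ in $4k+4$ points. The bound of Corollary 2.3 is then $1+k(g-1)+(g-1)/g$. □

## 3. Surfaces with many tubes on both sides

Let $V=D^2\times\mathbb R/\mathbb Z$. Write the points of $\partial V$ as $(s,z)$, where $s\in\mathbb R/2\mathbb Z$ stands for $e^{i\pi s}\in\partial D^2$. The annulus $A=[-1,1]\times\mathbb R/\mathbb Z$ has boundary $\{s\in\mathbb Z\}$. It divides $V$ into solid tori $V_X$ and $V_Y$, which meet $\partial V$ in $\{1\le s\le2\}$ and $\{0\le s\le1\}$ respectively. Let $K$ be the core of $A$.

A *strip of length $r\geq 1$* is a disk
$$\{(s,\ z_0+\epsilon s+v):\ \tfrac34\le s\le r+\tfrac14,\ |v|\le\epsilon/2\}\subset\partial V.$$
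Here $\epsilon>0$ is so small that the $z$-coordinates of the strip fill an interval of length less than $1/2$. The curves $\partial A$ cross the strip in $r$ arcs, dividing it into two *tips* and $r-1$ *rectangles*. Of the rectangles, $\lfloor r/2\rfloor$ lie in $V_X$ and $\lfloor(r-1)/2\rfloor$ lie in $V_Y$.

Choose $h$ pairs of strips, of lengths $r_1,\dots,r_h$, with all $2h$ intervals of $z$-coordinates disjoint. Glue the two strips of each pair by
$$(s,v)\mapsto(s,-v)\qquad\text{or, if their length $r$ is even, possibly by}\qquad(s,v)\mapsto(r+1-s,\ v).$$
Both maps reverse orientation and respect the division into $V_X$ and $V_Y$. Let $X$, $Y$, $Q$ be the images of $V_X$, $V_Y$, $A$.

Finally, cut along $Q$ and reglue $X$ to $Y$ by $n$ Dehn twists about $K$. The union of $V_X$ and $V_Y$ is still a solid torus with core $K$. So $H=X\cup_QY$ is a handlebody of genus $h+1$. The strips become a collection $\mathcal D$ of meridian disks. We call $(H,Q)$ a *model* if $|n|\ge2$ and some $r_i\ge3$.

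**Theorem 3.1.** *In a model, $Q$ is connected and strongly irreducible, and*
$$\lambda_X(Q)=\sum_i\lfloor r_i/2\rfloor,\qquad\lambda_Y(Q)=\sum_i\lfloor(r_i-1)/2\rfloor .$$

**Proof:** The group $\pi_1(Q)$ has rank $1+\sum r_i$. The group $\pi_1(X)$ has rank $1+j$, where $j$ is the number of components of $X\cap\mathcal D$. Each of these components contains an arc of $Q\cap\mathcal D$, and $A\to V_X$ is a homotopy equivalence, so $\pi_1(Q)\to\pi_1(X)$ is onto. A tip contains one arc of $Q\cap\mathcal D$ and a rectangle contains two. So the rank drops by the number of rectangles in $X\cap\mathcal D$. The same holds for $Y$. By the loop theorem $Q$ is bicompressible, and by Lemma 1.4 it remains only to prove weak incompressibility.

Suppose $\gamma_X$ and $\gamma_Y$ are disjoint meridian curves for the two sides. Isotope their union to meet the arcs $Q\cap\mathcal D$ minimally. Let $\gamma_X$ bound a disk $E\subset X$ meeting $\mathcal D$ only in arcs. There is at least one such arc, since $A$ is $\pi_1$-injective in $V_X$. An outermost arc cuts off a disk in $V_X$. Its boundary consists of an arc in a tip or rectangle and an arc $\alpha_X\subset\gamma_X$ in $A$.

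If the ends of $\alpha_X$ lay on the same arc of intersection of $\partial A$ with the strip, then $\alpha_X$ would be parallel in $A$ into that arc, contradicting minimality. So they lie on opposite sides of a rectangle. Thus $\alpha_X$ spans $A$, and it is homotopic rel endpoints in $V_X$ to an arc in a strip.

Orient all spanning arcs of $A$ from the same boundary circle. Define the *displacement* of such an arc to be the total change along it of the $z$-coordinate of $V_X$. The displacement of $\alpha_X$ is within $1/2$ of $0$. In the same way $\gamma_Y$ contains a spanning arc $\alpha_Y$, and because of the twisting its displacement is within $1/2$ of $\pm n$. These displacements differ by more than $1$. But disjoint spanning arcs of an annulus have displacements differing by less than $1$. □

**Remark:** A single pair of strips of length $2b+1$ gives a surface in the genus two handlebody with $\lambda_X=\lambda_Y=b$. Here $|\partial Q\cap\partial\mathcal D|=4b+2$, so Theorem 2.2 allows at most $b+1$ tubes. Thus both sides can come within one of the bound at once.

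We need a second description of the two sides of a model. Let $R_X=X\cap\partial H$. The radial annulus from $K$ to the circle $\{s=3/2\}$ misses the tips and bisects the rectangles in $V_X$. Its image in $X$ is a connected surface $S_X$, possibly non-orientable. Its boundary consists of $K$ and a collection of curves $\ell_X\subset R_X$. Define $R_Y$, $S_Y$, $\ell_Y$ similarly, using the circle $\{s=1/2\}$.

**Lemma 3.2.** *In a model, $X$ is the union of a collar on $R_X$ and an $I$-bundle $N_X$ over $S_X$. The vertical annuli over $\ell_X$ are attached along a copy of $\ell_X$ in the inner face of the collar, and $K$ is the core of the remaining vertical annulus. Attaching $N_X$ amounts to adding 1-handles. The components of $R_X$ are $\pi_1$-injective in $H$, and none is a disk. The same holds for $Y$.*

**Proof:** Regard $V_X$ as an $I$-bundle over the radial annulus, with each rectangle a union of fibers. Gluing the rectangles produces $N_X$. Gluing a pair of tips adds a 1-handle whose cocore meets each of $Q$ and $R_X$ in one arc. This handle is a collar on a band in $R_X$. The rest of $R_X$ is an annular neighborhood of $\ell_X$.

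Since $S_X$ is connected and has the further boundary component $K$, it is a collar of $\ell_X$ with bands attached. So $X$ is $R_X\times I$ with 1-handles attached, and $Q$ compresses maximally into $X$ to a copy of $R_X$. This copy is incompressible, as noted after Theorem 1.2. A disk component of $R_X$ would give a meridian curve parallel to a component of $\partial Q$. □

## 4. Prescribing both numbers in genus two

In a model of genus two, $\lambda_X$ and $\lambda_Y$ differ by at most one. To obtain a larger difference we embed a model of higher genus in the genus two handlebody.

**Theorem 4.1.** *For all $a,b\ge1$, the genus two handlebody contains a connected strongly irreducible surface with $\lambda_X=a$ and $\lambda_Y=b$.*

**Proof:** By symmetry assume $a\ge b$. If $a=b$ or $a=b+1$, use a model with one pair of strips, of length $2b+1$ or $2b+2$ respectively.

So suppose $k=a-b-1\ge1$. Start with the model $H_0$ that has one pair of strips of length $2b+2$, glued by the second of the two maps.

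**Step 1: Curves on $\partial H_0$.** All the tips lie in $Y$. So $X=N_X$, and $R_X$ is an annular neighborhood of $\ell_X$. The gluing reverses the order of the rectangles and preserves the $z$-direction. Hence each of $S_X$ and $S_Y$ is an annulus with nested half-twisted bands attached to one boundary circle. Attaching these bands from the innermost outward shows that $c=\ell_X$ and $\ell=\ell_Y$ are single curves.

There are two gaps between the $z$-intervals of the two strips. Each gap is flanked by the last tip of one strip and the first tip of the other, and these tips are glued to each other. Join them across the gap by an arc in $\{0\le s\le1\}$. We get disjoint closed curves $\rho,\rho'\subset R_Y$, each crossing $\ell$ once and $\partial\mathcal D$ once.

The surface $R_0=R_Y$ is a regular neighborhood of $\rho\cup\ell\cup\rho'$. So it is a twice-punctured torus, and $c$ is non-separating. The curves $\rho\cup\rho'$ cut $R_0$ into two pairs of pants, each containing one component of $\partial R_0$.

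The group $G=\pi_1(H_0)$ is free on $K$ and $\rho$. Define $\phi:G\to\mathbb Z/2$ by $\phi(K)=1$ and $\phi(\rho)=0$. The surfaces $S_X$ and $S_Y$ show that $\phi(c)=\phi(\ell)=1$. The pairs of pants then show that $\phi(\rho')=1$.

Let $\sigma$ be obtained from $\ell$ by three Dehn twists about $\rho'$. It crosses $\rho$ once, misses $c$, and has $\phi(\sigma)=0$. Extend these curves to a chain
$$c,\ w_0,\ \sigma',\ \rho,\ \sigma$$
in $\partial H_0$, in which consecutive curves cross once and the others are disjoint. Since $c\cup\sigma'\cup\sigma$ bounds a pair of pants, $\phi(\sigma')=1$. Let $w$ be obtained from $w_0$ by two Dehn twists about $\sigma'$. It crosses $c$ once and misses $\sigma$.

**Step 2: Cabling.** Attach to $Y$ the orientable $I$-bundle over a Möbius band, gluing its vertical annulus to a thin neighborhood of $\rho$ in $\partial H_0$. (In the language of [RS2], this is cabling out of $H_0$.) Since $\rho$ crosses $\partial\mathcal D$ once, the result $H_1$ is a genus two handlebody. Its group is free on $K$ and $x$, where $x^2=\rho$.

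Identify $\partial H_1$ with $\partial H_0$, by the identity outside the annulus that was replaced. Each crossing of this annulus now contributes an odd power of $x$. Base all loops at $c\cap w$. We claim that
$$\langle G,w\rangle=G*\langle w\rangle\quad\text{in }\pi_1(H_1),\ \text{with $w$ of infinite order.}\tag{$*$}$$

The curve $w$ runs twice around $\sigma'$ and otherwise misses $\rho$. So $w=p\,x^eu\,x^eq$, with $e$ odd, $p,q,u\in G$, and $\phi(u)=\phi(\sigma')=1$. As $x^2\in G$, this puts $w$ in the double coset $G\,(xux^{-1})\,G$. It therefore suffices to prove $(*)$ with $xux^{-1}$ in place of $w$.

Since $\phi(u)=1$, the element $u$ is not a power of the basis element $\rho$. So $\langle\rho,u\rangle$ is free on $\rho$ and $u$. The subgroup generated by $G$ and $xGx^{-1}$ is free on $K,\rho,xKx^{-1}$, so it is the amalgam $G*_{\langle\rho\rangle}xGx^{-1}$. By normal forms it contains
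$$G*_{\langle\rho\rangle}x\langle\rho,u\rangle x^{-1}=G*\langle xux^{-1}\rangle .$$
This proves $(*)$.

**Step 3: Adding a spiral.** Let $\Sigma\subset\partial H_1$ be a regular neighborhood of $c\cup w$ that contains $R_X$ and misses $\sigma$. It is a once-punctured torus. Glue $\Sigma\times I$ to $H_1$ along $\Sigma\times\{0\}$, obtaining a genus two handlebody $H$.

The spiral $S_k\subset\Sigma\times I$ is a chain of $k$ pairs of pants. With $w$ suitably oriented, its group is free on the elements $w^icw^{-i}$, $0\le i\le k$. Add to $X$ a product neighborhood of $S_k$ that meets $\Sigma\times\{0\}$ in $R_X$. Add the rest of $\Sigma\times I$ to $Y$, and let $Q$ now be the surface between the enlarged $X$ and $Y$.

Let $W$ be a regular neighborhood of $H_0\cup X$ in $H$, with $Y\cap\partial W$ pushed into the interior of $H$. The surface $S_k$ is a collar of $c$ with $k$ bands attached, and the feet of these bands can be slid along $c$ into a gap between the strips. So $(W,Q)$ is homeomorphic to a model with the original pair of strips and $k$ further pairs of length 2. By Theorem 3.1, $Q$ is strongly irreducible in $W$, with
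$$\lambda_X=b+1+k=a,\qquad\lambda_Y=b.$$

By van Kampen's theorem, $\pi_1(W)$ is the free product of $G$ and a free group of rank $k$, whose generators map to $wcw^{-1},\dots,w^kcw^{-k}$. Since $c\ne1$ in $G$, $(*)$ shows that $\pi_1(W)\to\pi_1(H)$ is injective. The components of the frontier of $W$ are $\pi_1$-injective in $W$ by Lemma 3.2, hence in $H$. So $\pi_1(Y\cap W)\to\pi_1(Y)$ is injective, while $X\subset W$. It follows that $Q$ has the same meridian curves in $H$ as in $W$. By Lemma 1.4, it also has the same $\lambda_X$ and $\lambda_Y$. □

## 5. How splitting surfaces can intersect handlebodies

We now extend the surfaces of Theorem 4.1 to Heegaard surfaces. A collection of disjoint essential curves in the boundary of a 3-manifold is *disk-busting* if it meets every essential disk. We use three known results.

**(A)** (Casson and Gordon; see [MS, Appendix].) Suppose a curve $K$ in a Heegaard surface of a closed 3-manifold is disk-busting in both handlebodies. Then for all but finitely many $n$, regluing by $n$ Dehn twists about $K$ gives a strongly irreducible splitting. (The cited result says that if one of these splittings is weakly reducible, then those differing from it by at least six twists are strongly irreducible.)

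**(B)** (Hempel [He].) Every closed orientable surface of genus at least two is the surface of Heegaard splittings of arbitrarily large distance. Every essential curve is carried to a meridian by some homeomorphism of the surface. So, given an essential curve $\ell_0$, the surface bounds a handlebody whose meridians all have distance at least three from $\ell_0$ in the curve complex. We call such a handlebody *far from $\ell_0$*.

**(C)** (Whitehead; see [St].) Write a collection of curves on the boundary of a handlebody as cyclically reduced words in a free basis. The Whitehead graph has a vertex for each generator and for each inverse of a generator, and an edge from $p$ to $q^{-1}$ for each cyclically consecutive pair of letters $pq$. If this graph is connected and has no cut vertex, the collection is disk-busting.

**Lemma 5.1.** *Let $\mathcal C$ be disk-busting in a handlebody $U$ of genus at least two. Let $N$ be an $I$-bundle over a compact surface with no disk or closed components. Glue some vertical annuli of $N$ to neighborhoods of some curves of $\mathcal C$. Then the unused curves of $\mathcal C$ and the cores of the unused vertical annuli are together disk-busting in $U\cup N$.*

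**Proof:** First note that no disk in $U$ meets $\mathcal C$ exactly once. Otherwise the band sum of two copies of it, along the curve it meets, would be an essential disk missing $\mathcal C$.

Suppose an essential disk $E\subset U\cup N$ misses the stated curves. Choose $E$ to meet the gluing annuli minimally. These annuli are incompressible, so $E$ meets them only in spanning arcs. There is at least one such arc, because $\mathcal C$ is disk-busting and the horizontal boundary of $N$ is incompressible.

An outermost arc cuts off a disk in $U$ or in $N$. In $U$, this disk would meet $\mathcal C$ once. In $N$, its boundary would be homotopic to the union of a fiber and an arc in the horizontal boundary. Such a loop is essential, since the fiber lifts to join the two different horizontal faces of the universal cover. Either way we have a contradiction. □

**Theorem 5.2.** *Let $g\ge2$ and $a,b\ge1$. There are a closed 3-manifold $M$, a strongly irreducible Heegaard splitting $M=\hat X\cup_{\hat Q}\hat Y$, and a genus $g$ handlebody $H^+\subset M$ such that*

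1. *every curve of $\hat Q\cap\partial H^+$ is essential in both $\hat Q$ and $\partial H^+$;*
2. *$\partial H^+\cap\hat X$ and $\partial H^+\cap\hat Y$ are incompressible in $\hat X$ and $\hat Y$ respectively;*
3. *$\hat Q\cap H^+$ is connected, bicompressible and weakly incompressible in $H^+$, with $\lambda_X=a$ and $\lambda_Y=b$.*

Conditions (1) and (2) are the hypotheses of [JS, Theorem 4.3], and they imply the side conditions on $\partial H^+$ in [JS, Proposition 3.2].

**Proof:** Assume $a\ge b$. Let $H=X\cup_QY$ be as constructed in Theorem 4.1, and now write $R_X=X\cap\partial H$ and $R_Y=Y\cap\partial H$. The manifolds $X$ and $Y$ do not depend on the twisting number $n$; only their gluing near $K$ does.

We will find a surface $Q'$ with $\partial Q'=\partial Q$, manifolds $X'$ and $Y'$ with $\partial X'=R_X\cup Q'$ and $\partial Y'=R_Y\cup Q'$, and a set $\Gamma$ of $g-2$ disjoint proper arcs in $Q'$. Writing $\eta(\Gamma)$ for a regular neighborhood of $\Gamma$ in $Q'$, these will satisfy:

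- **(i)** $\hat X=X\cup X'$ and $\hat Y=Y\cup Y'$ are handlebodies, and $K$ is disk-busting in both.
- **(ii)** $R_X$ is incompressible in $X$, and $R_X\cup\eta(\Gamma)$ is incompressible in $X'$. The same holds for $Y$.
- **(iii)** No component of $R_X$, $R_Y$ or $Q'-\eta(\Gamma)$ is a disk.

**Case 1:** $a\le b+1$, so that $(H,Q)$ is a model.

Let $Q'$ be connected of genus $g$, attached so that $Q\cup Q'$ is orientable. Choose $\Gamma$ with $Q'-\Gamma$ connected; this complement has positive genus. Lemma 3.2 gives (iii) and the first part of (ii).

The curves $\ell_X$ are essential in $R_X\cup Q'$, since $S_X$ is $\pi_1$-injective in $X$ and (iii) holds. Let $X'$ be a handlebody with this boundary that is far from a component of $\ell_X$. Then $\ell_X$ is disk-busting in $X'$. An essential curve in $R_X\cup\eta(\Gamma)$ is essential in $\partial X'$. It misses a non-separating curve in $Q'-\eta(\Gamma)$, which in turn misses $\ell_X$. So it is not a meridian of $X'$, proving (ii).

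By Lemma 3.2, $\hat X\cong X'\cup N_X$ is a handlebody. By Lemma 5.1, $K$ is disk-busting in it. Construct $Y'$ in the same way.

**Case 2:** $k=a-b-1\ge1$.

We first describe $Y$, in the notation of Section 4. Let $Z_0$ be the union of the collar on $R_0$ and the Möbius band bundle of Step 2. Then $Y\cap H_1=Z_0\cup N_Y$, with $N_Y$ attached along the copy of $\ell$ in the inner face of the collar. The curve $\sigma$ lies in the outer face $\partial H_1-R_X$ of $Z_0$.

The part of $Y$ in $\Sigma\times I$ lies between consecutive turns of the spiral. Its first turn is a collar on $\Sigma-R_X$. The rest is $P\times I$, where $P$ is a chain of $k$ pairs of pants. Absorbing the collar, we have
$$Y=Z\cup N_Y,\qquad Z=Z_0\cup(P\times I),$$
where one vertical annulus of $P\times I$ is attached along one component $c^-$ of $\partial R_0$. Denote the other boundary curves of $P$ by $d_1,\dots,d_{k+1}$. Here $d_1,\dots,d_k$ lie over $\partial\Sigma$, and $d_{k+1}$ is the far end of the chain. The components of $R_Y$ are:

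- a once-punctured torus $T$, which is $\partial H_1-\Sigma$ with a collar added, and contains $\sigma$;
- annuli with cores $d_1,\dots,d_{k-1}$;
- a pair of pants, two of whose boundary curves are parallel to $d_k$ and $d_{k+1}$.

Base $\pi_1(R_0)$ at $\ell\cap\rho$. Orient $\ell$ so that it first crosses the pair of pants in $R_0-(\rho\cup\rho')$ containing $c^-$, and base $\rho'$ by this subarc of $\ell$. Orient $\rho$ and $\rho'$ in parallel, so that $\sigma=(\rho')^3\ell$. Then $\rho'=\rho y$, where $y$ represents $c^-$, and $\rho,y,\ell$ is a basis of $\pi_1(R_0)$.

So $Z_0$ is a handlebody whose group is free on $x,y,\ell$, where $x^2=\rho$. In this group the curve $\sigma$ on the outer face is the cyclic word
$$x^{e}(x^2y)^3\ell=x^{e+2}\,y\,x^2\,y\,x^2\,y\,\ell$$
for some odd $e$. Let $\kappa=\pm1$ be the sign of $e+2$. The Whitehead graph of the three words $\ell,y,\sigma$ contains the cycle
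$$\ell,\quad x^{-\kappa},\quad x^{\kappa},\quad y^{-1},\quad y,\quad \ell^{-1}$$
through all six vertices. By (C), $\ell\cup c^-\cup\sigma$ is disk-busting in $Z_0$.

Also $x,y,\sigma$ is a basis of $\pi_1(Z_0)$. Hence $Z$ is a handlebody, with basis $x,\sigma,d_1,\dots,d_{k+1}$. By Lemma 5.1, the curves $\ell,\sigma,d_1,\dots,d_{k+1}$ are disk-busting in $Z$.

The outer face of $Z_0$ has group free on $\rho,y,\sigma$. These map to $x^2,y,\sigma$, so this face, and with it $T$, is $\pi_1$-injective. The other components of $R_Y$ inject in $\pi_1(P)$. So $R_Y$ is incompressible in $Y$.

Form $Y'$ from an outer collar on $R_Y$ by attaching orientable $I$-bundles along $\sigma,d_1,\dots,d_{k+1}$. The base of each bundle is a Möbius band, except that the base $B$ at $d_{k+1}$ is a Möbius band with $g-2$ handles. Since the attaching curves are part of a basis, $Z\cup Y'$ has free fundamental group. It is irreducible, so it is a handlebody. Adding $N_Y$ adds 1-handles, so $\hat Y$ is a handlebody. By Lemma 5.1, $K$ is disk-busting in $\hat Y$.

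The surface $Q'=\partial Y'-\operatorname{int}R_Y$ is a copy of $R_Y$, with handles added to the pair of pants. Choose $g-2$ disjoint arcs in $B$, one running over each handle, with connected complement and lying in an orientable subsurface that contains $\partial B$. Lift them to the horizontal boundary so that all their ends lie on the circle that is parallel in $Q'$ to a component of $\partial Q'$. Extend them to that component to obtain $\Gamma$. Then (iii) holds. The union of $\partial B$ and the arcs is $\pi_1$-injective in $B$. By normal forms in the amalgam along $d_{k+1}$, the surface $R_Y\cup\eta(\Gamma)$ is incompressible in $Y'$.

Finally, $X$ is an $I$-bundle over the connected surface $S_X\cup S_k$. The surface $R_X$ consists of all the vertical annuli other than the one with core $K$, so it is incompressible in $X$. Let $X'$ be a handlebody bounded by $R_X\cup Q'$ that is far from the core of one of these annuli. The argument of Case 1 now gives (i) and (ii) for $X$.

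**Conclusion of the proof.** Let $M=H\cup X'\cup Y'$ and $\hat Q=Q\cup Q'$. By (i) and (A), we may choose $|n|\ge2$ so that this Heegaard splitting is strongly irreducible.

Attach 1-handles to $H$ along the arcs $\Gamma$, obtaining a genus $g$ handlebody $H^+$. This adds $g-2$ bands to each of $Q$, $R_X$, $R_Y$, and a parallel 1-handle to each of $X$ and $Y$ for each band. So (iii) gives (1), and (ii) gives (2).

By (1), a meridian curve of $\hat Q\cap H^+$ is a meridian curve of $\hat Q$. So $\hat Q\cap H^+$ is weakly incompressible, and it is still connected and bicompressible. The bands raise both ranks in Lemma 1.4(2) by $g-2$, so $\lambda_X$ and $\lambda_Y$ are unchanged. This gives (3). □

**Problem:** By the Remark after Theorem 3.1 and Case 1 above, surfaces cut from Heegaard surfaces come within one of the bound in Theorem 2.2, on both sides at once. We do not know whether such a surface with many tubes can attain the bound exactly.

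## References

[Ba] D. Bachman, *Topological index theory for surfaces in 3-manifolds*, Geom. Topol. 14 (2010), 585–609.

[BSS] D. Bachman, S. Schleimer and E. Sedgwick, *Sweepouts of amalgamated 3-manifolds*, Algebr. Geom. Topol. 6 (2006), 171–194.

[CG] A. Casson and C. McA. Gordon, *Reducing Heegaard splittings*, Topology Appl. 27 (1987), 275–283.

[He] J. Hempel, *3-manifolds as viewed from the curve complex*, Topology 40 (2001), 631–657.

[Ja] W. Jaco, *Lectures on three-manifold topology*, CBMS Regional Conference Series 43, Amer. Math. Soc., 1980.

[JS] M. Jones and M. Scharlemann, *How a strongly irreducible Heegaard splitting intersects a handlebody*, arXiv:math/9902010.

[KR] T. Kobayashi and Y. Rieck, *Local detection of strongly irreducible Heegaard splittings via knot exteriors*, arXiv:math/0206085.

[MS] Y. Moriah and J. Schultens, *Irreducible Heegaard splittings of Seifert fibered spaces are either vertical or horizontal*, Topology 37 (1998), 1089–1112.

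[NS] J. M. Nogueira and H. Segerman, *Incompressible surfaces in handlebodies and boundary reducible 3-manifolds*, Topology Appl. 158 (2011), 551–571.

[Qi] R. Qiu, *Incompressible surfaces in handlebodies and closed 3-manifolds of Heegaard genus 2*, Proc. Amer. Math. Soc. 128 (2000), 3091–3097.

[RS1] H. Rubinstein and M. Scharlemann, *Comparing Heegaard splittings of non-Haken 3-manifolds*, Topology 35 (1996), 1005–1026.

[RS2] H. Rubinstein and M. Scharlemann, *Genus two Heegaard splittings of orientable three-manifolds*, Geom. Topol. Monogr. 2 (1999), 489–553.

[Sc] M. Scharlemann, *Local detection of strongly irreducible Heegaard splittings*, Topology Appl. 90 (1998), 135–147.

[ST] M. Scharlemann and A. Thompson, *Heegaard splittings of (surface) × I are standard*, Math. Ann. 295 (1993), 549–564.

[St] J. Stallings, *Whitehead graphs on handlebodies*, in Geometric Group Theory Down Under, de Gruyter, 1999, 317–330.
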